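\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}

\title{Granular wagers and the possibility of saving: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A gambler who must bet in whole units may win without bound and yet be unable to take
an unbounded sum home. Barmpalias and Fang determined what becomes of this paradox of
Teutsch when the unit shrinks over time. It disappears if the successive units have a
finite sum. Otherwise it persists against timid or boundedly funded families of savers,
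although bold savers can overcome it once the unit tends to zero. We give short,
self-contained proofs of all three theorems. The main simplification is in the
impossibility theorem, where a priority argument on a hierarchy of divisions is replaced
by a finite extension argument that keeps track of a single remainder.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
When money is infinitely divisible, a winning gambler can withdraw part of his capital
and carry on with smaller stakes. A smallest unit of currency takes this option away.
Strategies with integer wagers were investigated by \citet{BST}, and other fixed sets of
wagers by \citet{CDFT} and \citet{BP}. \citet{Teutsch} found an outcome sequence on which
a computable integer-valued strategy wins unboundedly, while no such strategy withdraws an
unbounded amount. A flaw in the argument was repaired by \citet{Peretz}.

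\citet{BF} let the unit, or \emph{granule}, decrease from stage to stage. The granularity
is \emph{fine} if the granules have a finite sum and \emph{coarse} otherwise, and a strategy
is \emph{timid} if it stakes a bounded number of granules at a time. Their main result is
the following dichotomy.
\begin{equation}\label{eq:fine}
\parbox{12.5cm}{\emph{Fine granularity:} every strategy has a granular counterpart that
saves unboundedly wherever the original wins unboundedly.}
\end{equation}
\begin{equation}\label{eq:coarse}
\parbox{12.5cm}{\emph{Coarse granularity:} there is a timid gambler whom the casino can
make rich while frustrating any countable family of granular savers, provided that they
are timid or have finite total capital.}
\end{equation}
They also showed that the proviso in \eqref{eq:coarse} cannot be dropped.
\begin{equation}\label{eq:bold}
\parbox{12.5cm}{\emph{Bold play:} if the granules tend to zero, then for each timid
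gambler there are countably many granular savers, one of whom succeeds whenever he does.}
\end{equation}

{\bf Our contribution.}
We prove \eqref{eq:fine}, \eqref{eq:coarse} and \eqref{eq:bold} in full, including their
computability clauses, without using any earlier result.

The main new step concerns \eqref{eq:coarse}. The original proof maintains a quotient and a
remainder for every opponent, each computed from those of the previous opponents, and shows
by a priority argument that they all settle. We maintain one remainder $R$, which is poorer
than the gambler $M$ and is never allowed to win a bet. A new opponent $T$ is absorbed by
replacing $R$ with
\[
KR+T-qM,
\]
where $K$ is a large integer and $q$ is the largest integer that keeps this expression
non-negative. The size of $K$ ensures that playing against the new remainder also plays
against the old one. The maximality of $q$ supplies a position where the new remainder is
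poorer than $M$. No earlier opponent needs attention again. The argument also treats the
two provisos in \eqref{eq:coarse} together.

For \eqref{eq:fine} we save first and round afterwards, so that the two operations need no
joint analysis. For \eqref{eq:bold} we fix all thresholds in advance. The rounds of the game
then depend only on the gambler, and each saver can be checked separately.

{\bf Sources of the ideas.}
In \eqref{eq:coarse}, the gambler $M$ and the idea of playing against a remainder $T-qM$
come from \citet{Teutsch}, \citet{Peretz} and \citet{BF}. Moving to a position where an
opponent's capital is extremal is a device of \citet[Lemma 4]{BST}. Both steps in our proof
of \eqref{eq:fine} are familiar. Stakes governed by a running maximum appear in
\citet{Dawid} and \citet{ABPST}, and summable rounding errors are absorbed into the initial
capital in \citet{BP}. In \eqref{eq:bold}, the idea of hedging a saver who bets with the
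gambler by backups who bet against him is due to \citet{BF}. We simplify its implementation.

{\bf Outline.}
Definitions are in \S\ref{sec:defs}. In \S\ref{sec:main} we state the three theorems and
prove the dichotomy. The theorem on bold play is proved in \S\ref{sec:cover}, and
\S\ref{sec:end} contains some closing remarks.

\section{Strategies, granules and savings}\label{sec:defs}
Positions in the game are binary strings. We write $\lambda$ for the empty string,
$\preceq$ for the prefix relation and $\prec$ for its strict version. The \emph{wager},
\emph{marginal savings} and \emph{savings} of a function $R:2^{<\omega}\to\mathbb{R}$ are
\[
w_R(\sigma)=\frac{R(\sigma1)-R(\sigma0)}{2},\qquad
s_R(\sigma)=R(\sigma)-\frac{R(\sigma0)+R(\sigma1)}{2},\qquad
S_R(\sigma)=\sum_{\tau\prec\sigma}s_R(\tau).
\]
All three are linear in $R$. The function $R$ is determined by $R(\lambda)$, $w_R$ and
$s_R$, since
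\begin{equation}\label{eq:step}
R(\sigma1)=R(\sigma)-s_R(\sigma)+w_R(\sigma)
\qquad\text{and}\qquad
R(\sigma0)=R(\sigma)-s_R(\sigma)-w_R(\sigma).
\end{equation}
We say that $R$ \emph{wins the bet} at $\sigma$ if $w_R(\sigma)>0$ and the next outcome is
$1$, or $w_R(\sigma)<0$ and the next outcome is $0$.

We call $R$ a \emph{signed supermartingale} if $s_R\geq0$. In this case $S_R$ is
nondecreasing along every path. If also $R\geq0$, then $R$ is a \emph{supermartingale}, or
saving strategy. If moreover $s_R=0$, it is a \emph{martingale}, or betting strategy.
A strategy $R$ \emph{succeeds} on $X\in2^\omega$ if $\limsup_nR(X\restr_n)=\infty$, and
\emph{saves} on $X$ if $\lim_nS_R(X\restr_n)=\infty$. As an oracle, a strategy provides
rational approximations to its values with any requested precision.

Throughout, $g:\Nat\to\Nat$ is nondecreasing, and $\gamma_n=2^{-g(n+1)}$ is the granule for
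bets at positions of length $n$.

\begin{defi}[Granular, timid, bounded]
A signed supermartingale $R$ is \emph{$g$-granular} if $w_R(\sigma)$ is an integer multiple
of $\gamma_{|\sigma|}$ for all $\sigma$. It is \emph{$g$-timid} if, in addition, there is a
positive integer $c$ with $|w_R(\sigma)|\leq c\,2^{-g(|\sigma|)}$ for all $\sigma$. A
countable family $(T_i)$ of supermartingales is \emph{bounded} if $\sum_iT_i(\lambda)<\infty$.
\end{defi}

\section{Saving under fine and coarse granularity}\label{sec:main}
The following are the formal versions of \eqref{eq:fine}, \eqref{eq:coarse} and
\eqref{eq:bold}. They correspond to Theorem 3.1, Theorem 3.2 together with Lemma 3.3, and
Theorem 3.5 of \citet{BF}.

\begin{thm}[Fine granularity]\label{thm:fine}
Let $G\in\Nat$ satisfy $\sum_n2^{-g(n)}<G$. For every supermartingale $M$ there is a
$g$-granular supermartingale $N$, computable from $G,g,M$, which saves on every sequence on
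which $M$ succeeds.
\end{thm}

\begin{thm}[Coarse granularity]\label{thm:coarse}
Suppose that $\sum_n2^{-g(n)}=\infty$. There is a $g$-timid martingale $M$, computable from
$g$, with the following property. Given
\begin{enumerate}[\hspace{0.5cm}(a)]
\item a bounded family of $g$-granular supermartingales, and
\item a countable family of $g$-timid supermartingales,
\end{enumerate}
either of which may be empty, there is a sequence $X$ on which $M$ succeeds and no member of
either family saves. If the second family is empty, we can have $\lim_nM(X\restr_n)=\infty$.
\end{thm}

\begin{thm}[Bold play]\label{thm:cover}
Suppose that $g$ is unbounded and $M$ is a $g$-timid martingale. There is a countable family
of supermartingales such that:
\begin{enumerate}[\hspace{0.5cm}(a)]
\item the family is computable from $M$, and its wagers are integer multiples of the wagers
of $M$ at the same positions;
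\item on every sequence on which $M$ succeeds, some member of the family saves.
\end{enumerate}
\end{thm}

\subsection{Saving and then rounding: proof of Theorem \ref{thm:fine}}
Adding $1$ to $M$, we may assume that $M\geq1$. Let
$H(\sigma)=\max_{\tau\preceq\sigma}M(\tau)$ and define
\[
V(\lambda)=1,\qquad V(\sigma i)=M(\sigma i)/H(\sigma)\quad\text{for } i=0,1.
\]
Then $V\geq0$ and $s_V(\lambda)\geq0$. If $\sigma$ has immediate predecessor $\rho$, then
\[
s_V(\sigma)\ \geq\ \frac{M(\sigma)}{H(\rho)}-\frac{M(\sigma)}{H(\sigma)}
\ =\ \frac{H(\sigma)}{H(\rho)}-1\ \geq\ \ln H(\sigma)-\ln H(\rho)\ \geq\ 0,
\]
where the equality holds because either $H(\sigma)=H(\rho)$ or $H(\sigma)=M(\sigma)$.
So $V$ is a supermartingale, and summing along a path shows that it saves wherever $M$
succeeds.

Let $N(\lambda)=1+G$ and $s_N=s_V$. Let $w_N(\sigma)$ be an integer multiple of
$\gamma_{|\sigma|}$ within $\gamma_{|\sigma|}$ of $w_V(\sigma)$; one can be computed from an
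approximation to $w_V(\sigma)$. By \eqref{eq:step} we have
$N\geq V+G-\sum_n\gamma_n\geq0$. Thus $N$ is a $g$-granular supermartingale, computable from
$G,g,M$, with the same savings as $V$.\qed

\subsection{The gambler and the traps: two lemmas for Theorem \ref{thm:coarse}}
Assume that $\sum_n2^{-g(n)}=\infty$, so that $\sum_n\gamma_n=\infty$. The gambler stakes one
granule on outcome $1$ for as long as he has any money:
\[
M(\lambda)=1,\qquad s_M=0,\qquad
w_M(\sigma)=\begin{cases}\gamma_{|\sigma|}&\text{if } M(\sigma)>0,\\ 0&\text{otherwise.}\end{cases}
\]
Since $M(\sigma)$ is an integer multiple of $\gamma_{|\sigma|}$, it never becomes negative.
So $M$ is a $g$-timid martingale, computable from $g$.

\begin{defi}[Traps]
Let $R$ be a $g$-granular signed supermartingale. Write $P(\sigma,R)$ for the set of
$\tau\succeq\sigma$ such that $R$ wins no bet on the way from $\sigma$ to $\tau$. The pair
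$(\sigma,R)$ is a \emph{trap} if
\[
R(\sigma)<M(\sigma)\qquad\text{and}\qquad R\geq0\ \text{ on } P(\sigma,R).
\]
\end{defi}

The first lemma says that a trap limits the savings of $R$ but not the capital of $M$.

\begin{lem}[Playing inside a trap]\label{lem:play}
Let $(\sigma,R)$ be a trap.
\begin{enumerate}[\hspace{0.5cm}(i)]
\item $S_R$ is bounded on $P(\sigma,R)$.
\item There is $X\succ\sigma$ with $\lim_nM(X\restr_n)=\infty$ such that, whenever
$\sigma\preceq\tau\prec X$, the pair $(\tau,R)$ is a trap and
$P(\tau,R)\subseteq P(\sigma,R)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:step}, $R+S_R$ increases only when $R$ wins a bet. Hence on $P(\sigma,R)$ we
have $S_R\leq R+S_R\leq R(\sigma)+S_R(\sigma)$, which gives (i).

For (ii), build $X$ from $\sigma$ by choosing outcome $0$ when $w_R>0$ and outcome $1$
otherwise. Then $R$ wins no bet. So each position $\tau$ reached satisfies
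$P(\tau,R)\subseteq P(\sigma,R)$, and in particular $R(\tau)\geq0$. Suppose inductively that
$R(\tau)<M(\tau)$, and let $n=|\tau|$. Then $M(\tau)>0$, so $M$ wagers $\gamma_n$.
\begin{itemize}
\item On outcome $1$, $M$ gains $\gamma_n$ and $R$ does not increase.
\item On outcome $0$, $M$ loses $\gamma_n$ and $R$, being granular, loses at least $\gamma_n$.
\end{itemize}
In both cases $M-R$ does not decrease, which continues the induction and shows that each
$(\tau,R)$ is a trap. In both cases $M-2R$ increases by at least $\gamma_n$. Hence
$M\geq M-2R\to\infty$ along $X$.
\end{proof}

The second lemma adds an opponent to a trap.

\begin{lem}[Absorbing an opponent]\label{lem:absorb}
Let $(\sigma,R)$ be a trap and let $T$ be a $g$-granular supermartingale. Suppose that
either $R$ is identically $0$, or there is $c\geq0$ with $|w_T(\tau)|\leq c\gamma_{|\tau|}$
for all $\tau$. Then there is a trap $(\sigma',R')$ with
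$P(\sigma',R')\subseteq P(\sigma,R)$ and $S_{R'}\geq S_T$.
\end{lem}
\begin{proof}
If $R$ is identically $0$, put $c=0$. Since $R(\sigma)<M(\sigma)$, there is a positive
integer $K$ with
\begin{equation}\label{eq:K}
KR(\sigma)+T(\sigma)<(K-c)M(\sigma).
\end{equation}
Consider the integers $q$ such that $KR+T\geq qM$ on $P(\sigma,R)$. They include $0$, and by
\eqref{eq:K} they all satisfy $q<K-c$. Take the largest one and let
\[
R'=KR+T-qM.
\]
Then $R'$ is a $g$-granular signed supermartingale with $S_{R'}=KS_R+S_T\geq S_T$, and
$R'\geq0$ on $P(\sigma,R)$. By the maximality of $q$, some $\sigma'\in P(\sigma,R)$ has
$R'(\sigma')<M(\sigma')$.

At any position $\tau$ with $w_R(\tau)\neq0$ we have
\[
|w_T(\tau)-qw_M(\tau)|\ \leq\ (c+q)\gamma_{|\tau|}\ <\ K\gamma_{|\tau|}\ \leq\ |Kw_R(\tau)|,
\]
so $w_{R'}(\tau)$ has the same sign as $w_R(\tau)$. Thus $R'$ wins every bet that $R$ wins,
and
\[
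P(\sigma',R')\subseteq P(\sigma',R)\subseteq P(\sigma,R).
\]
In particular $R'\geq0$ on $P(\sigma',R')$, so $(\sigma',R')$ is a trap.
\end{proof}

\subsection{Nested traps: concluding the proof of Theorem \ref{thm:coarse}}
Let $T_0$ be the sum of the bounded family. The sum converges because every supermartingale
$T$ satisfies $T(\sigma)\leq2^{|\sigma|}T(\lambda)$. It is $g$-granular because a convergent
sum of integer multiples of $\gamma_n$ is again such a multiple. Its savings dominate those
of each summand, so it suffices to deal with $T_0$ in place of the bounded family.

List the timid family as $T_1,T_2,\dots$, padding with zero strategies if necessary. For
$i\geq1$ we have a bound $|w_{T_i}(\tau)|\leq c_i2^{-g(|\tau|)}$, which we may improve to
$c_i\gamma_{|\tau|}$. Indeed, the two bounds differ only at lengths $n$ with $g(n)<g(n+1)$.
The values $g(n)$ at these lengths are distinct, so the bets placed there total at most
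$2c_i$ along any path. Cancelling these bets and adding $2c_i$ to the initial capital gives a
supermartingale with the improved bound and the same savings.

Start with the trap $(\lambda,0)$. For $i=0,1,2,\dots$ in turn, absorb $T_i$ by
Lemma \ref{lem:absorb}, and then advance by Lemma \ref{lem:play}(ii) until both the length
of the position and the capital of $M$ exceed $i$. This gives traps $(\sigma_i,R_i)$ with
\[
P(\sigma_{i+1},R_{i+1})\subseteq P(\sigma_i,R_i),\qquad S_{R_i}\geq S_{T_i},\qquad
|\sigma_i|>i,\qquad M(\sigma_i)>i.
\]
The strings $\sigma_i$ are therefore prefixes of a single sequence $X$, on which $M$
succeeds. For each $i$, all $\sigma_j$ with $j\geq i$ lie in $P(\sigma_i,R_i)$, where
$S_{T_i}$ is bounded by Lemma \ref{lem:play}(i). So no $T_i$ saves on $X$.

If the timid family is empty, take instead the sequence that Lemma \ref{lem:play}(ii)
provides for $(\sigma_0,R_0)$. Along it $M$ tends to infinity and $S_{T_0}$ is bounded.\qed

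\section{Hedging with fixed thresholds: proof of Theorem \ref{thm:cover}}\label{sec:cover}
In round $j$ we wait for $M$ to rise by about $1$ or to fall by about $2^{-j}$. A saver who
follows $M$ during the rounds profits from each rise and risks only a summable amount. A
saver who bets against $M$ with $2^j$ times its stake profits from each fall, and can afford
this if the round opens when $M$ is rich. The first saver succeeds if there are infinitely
many rises. Otherwise the second succeeds, provided that he starts late enough.

\subsection{The rounds}
If $M$ has only finitely many non-zero wagers, it succeeds nowhere and there is nothing to
prove. Otherwise we can compute from $M$ numbers $t_j\geq j$ such that
\begin{equation}\label{eq:small}
|w_M(\sigma)|\leq2^{-j}\qquad\text{whenever } |\sigma|\geq t_j.
\end{equation}
To do so, let $c$ witness that $M$ is timid and search for $\eta$ with
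$0<c|w_M(\eta)|<2^{-j}$. Such a string exists since $g$ is unbounded. For $|\sigma|>|\eta|$
we have $|w_M(\sigma)|\leq c\gamma_{|\eta|}\leq c|w_M(\eta)|$, so $t_j=|\eta|+1+j$ will do.

To make comparisons decidable, let $m(\sigma)$ be a rational within $2^{-|\sigma|-1}$ of
$M(\sigma)$, computed from $M$. Along any path we define rounds $j=0,1,2,\dots$ as follows.
\begin{itemize}
\item Round $j$ \emph{opens} at the first position $\rho$, strictly after all earlier rounds
have closed, with $|\rho|\geq t_j$ and $m(\rho)\geq2^{j+2}+1$.
\item It \emph{closes} at the first $\tau\succ\rho$ where $m(\tau)-m(\rho)$ is at least $2$
(a \emph{rise}) or at most $-2^{1-j}$ (a \emph{fall}).
\end{itemize}
The bets of the round are those placed from $\rho$ up to, but not including, $\tau$. If $M$
succeeds on $X$, then $m$ is unbounded along $X$, so every round opens and closes along $X$.

At a position $\sigma$ of round $j$, put $Y=M(\sigma)-M(\rho)$. This differs from
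$m(\sigma)-m(\rho)$ by at most $2^{-j}$. Hence $-3\cdot2^{-j}\leq Y\leq3$ before the round
closes, and by \eqref{eq:small} the last bet changes $Y$ by at most $2^{-j}$. We therefore
have:
\begin{enumerate}[\hspace{0.5cm}(i)]
\item $M(\rho)\geq2^{j+2}$;
\item $-2^{2-j}\leq Y\leq4$ throughout the round, including its closing position;
\item $Y\geq1$ at a rise, and $Y\leq-2^{-j}$ at a fall.
\end{enumerate}

\subsection{The savers and their verification}
{\bf The follower $T$.}
This strategy has initial capital $8$. It copies the bets of $M$ during rounds, makes no
other bets, and saves $1$ at each rise.

By (ii) and (iii), the net effect of round $j$ on its capital, including any withdrawal, is
at all times at least $-2^{2-j}$. Since $\sum_{j\geq0}2^{2-j}=8$, we have $T\geq0$.

{\bf The backups $N_k$, $k\in\Nat$.}
The strategy $N_k$ has initial capital $M(\lambda)$ and copies the bets of $M$, except in
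rounds $j\geq k$, where it wagers $-2^jw_M$. If such a round closes with a fall, it saves
$1$. If such a round closes with a rise, it never bets or saves again.

Until round $k$ opens we have $N_k=M$. Suppose inductively that $N_k$ is still playing when
round $j\geq k$ opens at $\rho$, and that $N_k(\rho)\geq M(\rho)$. By (i) and (ii), its
capital during the round is
\[
N_k(\rho)-2^jY\ \geq\ 2^{j+2}-2^j\cdot4\ =\ 0.
\]
After a rise it stays constant. At a fall $\tau$, (iii) gives
$N_k(\tau)-1\geq N_k(\rho)\geq M(\rho)\geq M(\tau)$. So after saving $1$ and resuming the bets
of $M$, it has at least the capital of $M$ up to the opening of the next round. This continues
the induction and shows that $N_k\geq0$.

Thus $T,N_0,N_1,\dots$ are supermartingales, and clause (a) of the theorem is clear from
their definitions. For clause (b), suppose that $M$ succeeds on $X$, so that every round
closes along $X$. If there are infinitely many rises, then $T$ saves on $X$. Otherwise there
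is $k$ such that all rounds $j\geq k$ close with a fall, and $N_k$ saves on $X$.\qed

\section{Concluding remarks}\label{sec:end}
The proofs show where timidity matters. In Lemma \ref{lem:absorb} it allows a fixed multiple
of the old remainder to outweigh the new opponent at every bet. The first opponent meets the
zero remainder, and so may be arbitrarily bold. The backups of \S\ref{sec:cover} use the
unbounded multipliers $2^j$, which no fixed $K$ can outweigh.

The choice of $q$ in Lemma \ref{lem:absorb} refers to infinitely many positions, so our
sequence $X$ is not given by a stage-by-stage rule, as it is in \citet{BF}.
Theorem \ref{thm:coarse}, like the original statement, makes no claim about the computability
of $X$. We have not addressed the question in \citet{BF} of whether the possibility of saving
can be classified without reference to timid and bold play.

\end{document}
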